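# The Marchenko method for the Sawada–Kotera and Kaup–Kupershmidt equations with nonzero reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the third-order linear operator evolving under its fifth-order Lax flow, we construct a triangular transformation kernel and a scalar Marchenko integral equation at every positive time, with all four reflection coefficients present. The initial potentials are smooth and bounded and need not decay as $x\to+\infty$. As $x\to-\infty$ they differ from reflectionless potentials, possibly zero, by $O(e^{-C|x|^{5/4}})$ for every $C$. No smallness or genericity is assumed. The Marchenko equation solves the initial-value problem. For the Sawada–Kotera equation it extends Hirota's soliton formula to a convergent series that includes the radiation. For the Kaup–Kupershmidt equation with real data it yields a global solution, real analytic for $t>0$. The restriction $t>0$ cannot be dropped, and the exponent $5/4$ cannot be lowered.

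**AMS Subject Classification (2020):** 34A55, 35Q53, 37K15

**Keywords:** Sawada–Kotera equation, Kaup–Kupershmidt equation, Marchenko integral equation, transformation kernel, third-order operator

## 1. Introduction

We solve initial-value problems for the Sawada–Kotera (SK) equation
$$Q_t+Q_{xxxxx}+5Q_xQ_{xx}+5QQ_{xxx}+5Q^2Q_x=0\tag{1.1}$$
and the Kaup–Kupershmidt (KK) equation
$$Q_t+Q_{xxxxx}+\tfrac{25}{2}Q_xQ_{xx}+5QQ_{xxx}+5Q^2Q_x=0\tag{1.2}$$
by means of one linear integral equation associated with
$$\psi'''+Q\psi'+P\psi=k^3\psi,\qquad x\in\mathbb R.\tag{1.3}$$

Kaup began the inverse scattering theory of (1.3) in [14]. In [15] he listed as unsolved the representation of its eigenfunctions by transformation kernels like the kernel $K(x,y;t)$ of the KdV theory, and the resulting integral equation. The known answers require reflection coefficients to vanish. Aktosun, Toledo, and Unlu [3], building on [8], derived a Marchenko equation when two of the four reflection coefficients are zero and there are no bound states. Aktosun, Ercan, Toledo, and Unlu [1] treated the case where all four are zero and recovered Hirota's $N$-soliton solution [11] of (1.1). The same was done for (1.2) in [2]. Nonzero reflection has been handled by Riemann–Hilbert problems: see [5, 9] for decaying potentials, and [12, 22] for (1.1) under spectral assumptions.

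The difficulty is that the right Jost solution of (1.3) is normally controlled only for $|\arg k|\le\pi/3$, whereas a transformation kernel controls it in a half plane. Accordingly, the classical transformation operators of order above two are tied to analytic coefficients [17, 18].

We overcome this with the time evolution. The missing angle on each side is $\pi/6$, and the time factor of the fifth-order flow decays in an adjacent sector of opening $\pi/5$. Since $\pi/5>\pi/6$, the reflection contours can be rotated far enough whenever $t>0$.

Several ingredients come from earlier work. Our model is Rybkin's treatment of the KdV equation with one-sided data [20, 21], where the transformation kernel exists from the outset. We use the dressing method [23] in its $\bar\partial$ form [4], Fredholm determinants as in [19], and a large disk to hide the spectral singularities as in [9]. The Pfaffian structure for (1.1) goes back to [6, 11], and the use of selfadjointness to prove solvability goes back to [5, 8]. The exponent $5/4$ is familiar from decay and unique continuation results for fifth-order equations [7, 13].

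Section 2 introduces the Lax pair and the admissible data, and Section 3 constructs the scattering data. Section 4 solves a $\bar\partial$-problem that remains valid at $t=0$. Section 5 converts it into the Marchenko equation. Sections 6 and 7 treat (1.1) and (1.2). Section 8 shows that the restrictions are needed, and Section 9 concludes.

As a guide for the reader, we collect the results here. Admissible data $(Q_0,P_0)$ are defined by (2.5). They determine, through (3.10), a measure $\mu$ on pairs $(p,q)$ with $p^3=q^3$ and $\operatorname{Re}q<0<\operatorname{Re}p$. For $t>0$ we set
$$\Omega(x,y)=\int e^{px-qy-(p-q)^5t}\,d\mu(p,q),\qquad \tau(x,t)=\det(I+\Omega)\big|_{L^2(-\infty,x)}.\tag{1.4}$$
The Marchenko equation is
$$K(x,y)+\Omega(x,y)+\int_{-\infty}^xK(x,\zeta)\,\Omega(\zeta,y)\,d\zeta=0,\qquad y<x.\tag{1.5}$$
With $v_1=K(x,x)$ and $v_2=-K_y(x,x)$, the potentials and the right Jost solution are recovered as
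$$Q=-3v_1'=3\,\partial_x^2\log\tau,\qquad P=3(v_1v_1'-v_1''-v_2'),\tag{1.6}$$
$$g(k,x,t)=e^{kx}+\int_{-\infty}^xK(x,y)\,e^{ky}\,dy,\qquad\operatorname{Re}k\ge0.\tag{1.7}$$

**Theorem.** *In (a)–(e), let $(Q_0,P_0)$ be admissible.*

*(a) For $t>0$, the function $\tau$ is analytic in $(x,t)$, is entire in $x$, and tends to $1$ as $x\to-\infty$. Wherever $\tau\ne0$, equation (1.5) has a unique solution in $L^2(-\infty,x)$, the potentials (1.6) satisfy the Lax equation (2.1), and (1.7) is their right Jost solution.*

*(b) For every $X\in\mathbb R$ there is $t_X>0$ such that $\tau\neq0$ for $x\le X$ and $0<t\le t_X$. There $(Q,P)$ extends smoothly to $t=0$, with the value $(Q_0,P_0)$.*

*(c) Suppose that (2.1) has a smooth solution on $\mathbb R\times[0,T]$ with these initial values, bounded together with each of its $x$-derivatives. Then $\tau\ne0$ on $\mathbb R\times(0,T]$, and that solution is given by (1.6).*

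*(d) If $P_0=0$, then $P=0$ and $Q$ solves (1.1). Moreover $\tau=\Delta^2$, where $\Delta$ is the convergent series (6.4).*

*(e) If $Q_0$ is real and $P_0=Q_0'/2$, then $\tau>0$ on $\mathbb R\times(0,\infty)$. Thus $Q$ is a global solution of (1.2), smooth for $t\ge0$ and real analytic for $t>0$.*

*(f) For nonzero data in $C_c^\infty(\mathbb R)$, no representation (1.7) with $K(x,\cdot)\in L^1$ holds for all $x$ at $t=0$. For each $\alpha\in(1,5/4)$ there is a real Schwartz function $Q_0=O(e^{-|x|^\alpha})$ such that a Schwartz solution of (1.1) starting from $Q_0$ has no such representation at any $(x,t)$ with $t\ge0$.*

Part (c) applies in particular to the local solutions with rapidly decreasing data constructed in [16]. The Marchenko equation of [1, 2] is the case where $\mu$ consists of point masses only.

## 2. The Sawada–Kotera and Kaup–Kupershmidt equations

In this section we fix the Lax pair and the class of initial data. Let $D=d/dx$, $L=D^3+QD+P$, and
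$$A=9(L^{5/3})_+=9D^5+15QD^3+15(P+Q_x)D^2+(15P_x+10Q_{xx}+5Q^2)D+10(P_{xx}+QP),$$
where the subscript $+$ denotes the differential part [10]. The Lax equation
$$L_t=AL-LA\tag{2.1}$$
is a system for the complex-valued pair $(Q,P)$. It reduces to (1.1) when $P=0$ and to (1.2) when $P=Q_x/2$; see [2, 14].

We write $z=e^{2\pi i/3}$, $\lambda=k^3$, $\theta(k)=kx+9k^5t$, and $\kappa_j=(z^j-1)k$. Then
$$\theta(z^jk)-\theta(k)=\kappa_jx-\kappa_j^5t,\qquad\arg\kappa_1=\arg k-\tfrac{7\pi}6,\qquad\arg\kappa_2=\arg k-\tfrac{5\pi}6.\tag{2.2}$$
If $e^{-kx}\psi\sim1+v_1/k+v_2/k^2+\cdots$, substitution shows that $e^{-kx}(L-k^3)\psi=O(1/k)$ exactly when
$$Q=-3v_1',\qquad P=3(v_1v_1'-v_1''-v_2').\tag{2.3}$$

Fix $N\ge0$ triples $(q_l,p_l,\gamma_l)$ with the $q_l$ distinct, $\gamma_l\ne0$, $p_l\in\{zq_l,z^2q_l\}$, and $\operatorname{Re}q_l<0<\operatorname{Re}p_l$. Define $d>0$ by $4d=\min\{1,\operatorname{Re}(p_1-q_1),\dots,\operatorname{Re}(p_N-q_N)\}$. Let $\mathcal M$ be the space of meromorphic functions $u(k)$ on $\mathbb C$ whose only possible singularities are simple poles at the $q_l$, with
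$$\operatorname*{Res}_{k=q_l}u=-\gamma_l\,u(p_l).\tag{2.4}$$
This space is closed under multiplication by entire functions of $k^3$.

The requirement that
$$g^\circ(k,x)=e^{kx}\Big[1+\sum_{l=1}^N\frac{h_l(x)}{k-q_l}\Big]$$
belong to $\mathcal M$ is a linear system for the $h_l$. It is uniquely solvable on a half line $x\le x_0$, where the $h_l$ and their derivatives are $O(e^{4dx})$. Define $(Q^\circ,P^\circ)$ from $g^\circ$ by (2.3). Then $(L-k^3)g^\circ$ solves the homogeneous system and therefore vanishes. We call $(Q^\circ,P^\circ)$ reflectionless. For $N=0$ it is zero. The solitons of [1, 2] have $\arg q_l=5\pi/6$ or $7\pi/6$.

We call $(Q_0,P_0)$ **admissible** if both functions are smooth on $\mathbb R$, are bounded together with each derivative, and satisfy, for some reflectionless pair,
$$|Q_0-Q^\circ|+|P_0-P^\circ|=O\big(e^{-C|x|^{5/4}}\big)\quad\text{as }x\to-\infty,\quad\text{for every }C>0.\tag{2.5}$$
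Examples are all data in $C_c^\infty$, Gaussians, multisolitons plus such perturbations of any size, and step-like data vanishing on a left half line. By interpolation, $Q_0$, $P_0$, and all their derivatives are $O(e^{\sigma x})$ on $\mathbb R$ for $0\le\sigma\le4d$.

## 3. The third-order equation in the presence of reflection

In this section we construct the scattering data of (1.3) for admissible potentials at $t=0$.

**(a) The Jost solution.** Let $\langle k\rangle=1+|k|$. In terms of $Y=(\psi,\psi'/\langle k\rangle,\psi''/\langle k\rangle^2)^{\mathsf T}$, equation (1.3) on $x\le x_0$ reads $Y'=(B^\circ+V)Y$. Here $B^\circ=O(\langle k\rangle)$ is the reflectionless coefficient, and $V$ obeys (2.5). Let $U$ be the transition matrix of $B^\circ$, and let $Y^\circ$ correspond to $g^\circ$. Iteration solves
$$Y(x)=Y^\circ(x)+\int_{-\infty}^xU(x,y)V(y)Y(y)\,dy$$
and gives
$$\|Y(x)-Y^\circ(x)\|\le C\int_{-\infty}^xe^{C\langle k\rangle(x-y)}\|V(y)\|\,\|Y^\circ(y)\|\,dy.$$

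In the unscaled variables the iteration is linear in $g^\circ$ and entire in $\lambda$. Hence the resulting solution $g(k,x)$, continued to all $x$, lies in $\mathcal M$. The maximum over $s\geq 0$ of $C\langle k\rangle s-C's^{5/4}$ is a constant multiple of $\langle k\rangle^5/C'^4$, and $C'$ is arbitrary. Thus, also for the first two $x$-derivatives,
$$e^{-kx}g(k,x)=1+O(e^{4dx})\quad(x\to-\infty),\qquad|g(k,x)|\le e^{o(|k|^5)}\quad(k\to\infty).\tag{3.1}$$
Letting $x\to-\infty$ shows that the Wronskian of $g(k,\cdot)$, $g(zk,\cdot)$, $g(z^2k,\cdot)$ is a nonzero constant times $k^3$.

For fixed $x$, every $u\in\mathcal M$ can be written as
$$u(k)=\sum_{n=0}^2w_n(k^3)\,\partial_x^ng(k,x)\quad\text{with }w_n\text{ entire}.\tag{3.2}$$
Indeed, for $u_0,u_1,u_2\in\mathcal M$, row operations based on (2.4) show that $\det[u_n(z^jk)]$ is entire. This determinant is invariant under $k\mapsto zk$ and vanishes at $k=0$. Cramer's rule now gives (3.2).

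**(b) Solutions for large $k$.** Let $\sigma\in\{d,4d\}$, and let $X_\sigma$ be the space of continuous functions on $\mathbb R$ with finite norm $\sup e^{-\sigma x}|f(x)|$. Suppose that $|\operatorname{Re}\kappa_j-\sigma|\ge d$ for $j=0,1,2$. Then $D-\kappa_j$ has an inverse on $X_\sigma$ of norm at most $1/d$. The operator $(D+k)^3-k^3$ has the inverse
$$\mathcal G=\sum_{j=0}^2\frac{(D-\kappa_j)^{-1}}{3(z^jk)^2},\qquad\|(D+k)^n\mathcal G\|\le\frac{|k|^{n-2}}d\quad(n=0,1,2).\tag{3.3}$$
So $[Q_0(D+k)+P_0]\mathcal G$ has norm $O(1/k)$. For $|k|\ge r$, with $r$ large, there is therefore exactly one solution $\psi$ of (1.3) with $e^{-kx}\psi-1\in X_\sigma$, and it is holomorphic in $k$. Likewise, no nonzero solution has $e^{-kx}\psi\in X_\sigma$. Here and below, bounds on solutions include the first two derivatives.

The recursion
$$3v_{n+1}'=-3v_n''-v_{n-1}'''-Q_0(v_n+v_{n-1}')-P_0v_{n-1},\qquad v_{-1}=0,\quad v_0=1,\tag{3.4}$$
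integrated from $-\infty$, gives functions $v_n$, $n\geq1$, that lie in $X_\sigma$ with all derivatives. Truncating the series $\sum v_nk^{-n}$ leaves a residual in $X_\sigma$ of arbitrarily high order in $1/k$. Hence
$$e^{-kx}\psi\sim1+\sum_{n\ge1}v_nk^{-n}\tag{3.5}$$
to all orders, uniformly in the allowed $k$, with remainders in $X_\sigma$.

**(c) The reflection coefficients.** We enlarge $r$ so that $r\gg d$ and $r>|q_l|$ for all $l$. We cover $|k|\ge r$ by the four regions
$$E_0:\ \operatorname{Re}\kappa_1,\operatorname{Re}\kappa_2\le3d;\qquad E_3:\ \operatorname{Re}\kappa_1,\operatorname{Re}\kappa_2\ge2d;$$
$$E_j:\ \operatorname{Re}\kappa_j\ge2d,\ \operatorname{Re}\kappa_{3-j}\le3d\qquad(j=1,2).$$
In the order $E_0,E_2,E_3,E_1$, they are approximately the sectors separated by the rays $\arg k=\pi/3,2\pi/3,4\pi/3,5\pi/3$. They overlap in four half strips $2d\le\operatorname{Re}\kappa_j\le3d$.

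At most one of $|\operatorname{Re}\kappa_1|$ and $|\operatorname{Re}\kappa_2|$ is below $6d$. Hence, at each point of $E_J$, some $\sigma\in\{d,4d\}$ lies at least $d$ below those real parts required to be $\ge2d$ and at least $d$ above the others. Let $\Phi_J$ be the solution from (b) for that $\sigma$.

Expand $\Phi_J-g(k,\cdot)$ in the basis $g(z^jk,\cdot)$. By (3.1) and Cramer's rule, the $j$th coefficient is $O(e^{(\sigma-\operatorname{Re}\kappa_j)x})$ as $x\to-\infty$. So it vanishes when $\operatorname{Re}\kappa_j<\sigma$. Suppressing $x$, we obtain
$$\Phi_0=g(k),\qquad\Phi_j=g(k)+a_j(k)\,g(z^jk),\qquad\Phi_3=g(k)+b_1(k)\,g(zk)+b_2(k)\,g(z^2k).\tag{3.6}$$
When both values of $\sigma$ are allowed, (3.6) shows that the solution for $\sigma=d$ also qualifies for $\sigma=4d$, so the two agree. Thus $a_j$ and $b_j$ are holomorphic. By Cramer's rule at $x=0$, they are bounded by $e^{o(|k|^5)}$.

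On the four overlaps we have, for $j=1,2$,
$$\Phi_j(k)-\Phi_0(k)=a_j(k)\,\Phi_0(z^jk),\qquad\Phi_3(k)-\Phi_{3-j}(k)=b_j(k)\,\Phi_j(z^jk).\tag{3.7}$$
The first identity is immediate. In the second, the difference of the two sides is a multiple of $g(z^{3-j}k)$. After multiplication by $e^{-kx}$ it is $O(e^{4dx})$ at $-\infty$. It is also $O(e^{4dx})$ at $+\infty$, because $\sigma=d$ is allowed for $\Phi_j(z^jk)$. It therefore vanishes by (b).

All the $\Phi_J$ have the same expansion (3.5). So (3.7) at $x=0$ shows that the coefficient appearing on each overlap decays there faster than any power of $k$. These four coefficients are the reflection coefficients.

The second identity in (3.7) is equivalent to
$$a_{3-j}(k)=b_{3-j}(k)-b_j(k)\,a_j(z^jk).\tag{3.8}$$
It continues $a_2$ up to $\arg k=11\pi/12$ and $a_1$ down to $\arg k=13\pi/12$, with the same growth bound. For any function $u(k)$, we write $\Phi_J[u]$ for the combinations (3.6) with $u$ in place of $g$. By (3.8) they also satisfy (3.7).

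**(d) The key estimate.** Fix an angle $\vartheta$ with $3\pi/10<\vartheta<\pi/3$. Let $\rho$ be $a_j$ on $E_j$ or $b_j$ on $E_3$. For real $x$ and $t>0$ we claim that
$$\rho(k)\,e^{\kappa_jx-\kappa_j^5t}=O(1/k)\quad\text{on the part of that region where }|\arg\kappa_j|\ge\vartheta.\tag{3.9}$$
This part is bounded by an arc, a half line $\operatorname{Re}\kappa_j=2d$, and a ray $|\arg\kappa_j|=\vartheta$. On the half line, $\rho$ decays rapidly and $\operatorname{Re}\kappa_j^5$ is bounded below. On the ray, $\cos5\vartheta>0$ and $|\rho|\le e^{o(|k|^5)}$. In between, the function has order at most $5$ in a sector of opening $\pi/2-\vartheta<\pi/5$. The Phragmén–Lindelöf principle gives (3.9).

**(e) The scattering measure.** For $|k|\ge r$ and $0<|\arg\kappa_j|<\pi/3$ we define
$$R_1=\begin{cases}b_1,&\arg\kappa_1<0,\\a_1,&\arg\kappa_1>0,\end{cases}\qquad R_2=\begin{cases}a_2,&\arg\kappa_2<0,\\b_2,&\arg\kappa_2>0.\end{cases}$$
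Note that $|\arg\kappa_j|<\pi/3$ is equivalent to $\operatorname{Re}k<0<\operatorname{Re}z^jk$. Let
$$W_j=\{k:\ |k|>r,\ 0<|\arg\kappa_j|<\vartheta\},$$
a union of two truncated sectors. We define $\mu$ by
$$\int f\,d\mu=\sum_{l=1}^N\gamma_lf(p_l,q_l)+\frac1{2\pi i}\sum_{j=1}^2\int_{\partial W_j}R_j(k)\,f(z^jk,k)\,dk.\tag{3.10}$$
Each sector has its own positively oriented boundary and its own boundary values of $R_j$. No information on (1.3) in the disk $|k|<r$ is needed beyond the tail data, because the arcs account for whatever spectrum lies there.

The $R_j$ have a direct meaning. For $\operatorname{Re}q<0$, put
$$\phi(q,x)=g(q,x)+\sum_{j:\ \operatorname{Re}z^jq>0}R_j(q)\,g(z^jq,x).\tag{3.11}$$
By (3.6)–(3.8), this equals one of the $\Phi_J(q)$ or one of the differences $\Phi_3(q)-b_j(q)\Phi_j(z^jq)$ with $\operatorname{Re}z^jq<0$. Hence it decays exponentially as $x\to+\infty$ when $q$ is large and $q^3$ lies in a closed sector avoiding the imaginary axis. Thus the $R_j$ are the coefficients of the Weyl solutions at $+\infty$.

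## 4. The $\bar\partial$-problem related to the initial-value problem

In this section we construct a solution of (2.1) that is smooth up to $t=0$. The steps are as follows.

**(a) Smoothing the jumps.** Choose a smooth function $\eta:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,2d]$ and to $1$ on $[3d,\infty)$, and put $\eta_j=\eta(\operatorname{Re}\kappa_j)$. Choose a smooth $\chi(k)$ equal to $0$ for $|k|\le r$ and to $1$ for $|k|\ge2r$. Let $\chi_l$ be cutoffs equal to $1$ near $q_l$ and supported in sufficiently small disks. Define
$$n_j=\chi\,\eta_j\big[(1-\eta_{3-j})\,a_j+\eta_{3-j}\,b_j\big]+\sum_{l:\ p_l=z^jq_l}\frac{\gamma_l\chi_l}{k-q_l},$$
$$(\mathcal Nu)(k)=u(k)+n_1(k)\,u(zk)+n_2(k)\,u(z^2k).$$

The function $n_j$ is supported where $\operatorname{Re}\kappa_j\ge2d$. So $\mathcal N$ is unipotent triangular on each triple $\{k,zk,z^2k\}$, ordered by real parts. For $|k|\ge2r$, the function $\mathcal Nu$ is a convex combination of the $\Phi_J[u]$. Near $q_l$ it is holomorphic precisely when $u$ has at most a simple pole there, obeying (2.4).

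Away from the $q_l$, define $T_1,T_2$ by the triangular identity
$$\sum_j(\bar\partial n_j)(k)\,u(z^jk)=\sum_jT_j(k)\,(\mathcal Nu)(z^jk)\quad\text{for all }u.$$
The $T_j$ vanish near the $q_l$, are smooth, and are supported where $\operatorname{Re}\kappa_j\ge2d$. For $|k|\ge2r$, (3.7) shows that $T_j$ vanishes off the overlaps and equals a reflection coefficient times $\bar\partial\eta_j$ on them. In particular, $T_j$ decays rapidly. By triangularity and Weyl's lemma, $\mathcal N$ maps $\mathcal M$ bijectively onto the continuous solutions of
$$\bar\partial\Psi(k)=T_1(k)\,\Psi(zk)+T_2(k)\,\Psi(z^2k).\tag{4.1}$$

**(b) The integral equation.** A function $\Psi=e^\theta M$ solves (4.1) with $M\to1$ at infinity if and only if $M$ is bounded and continuous and satisfies $M=1+\mathcal C_{x,t}M$. Here
$$(\mathcal C_{x,t}M)(k)=\frac1\pi\sum_{j=1}^2\int_{\mathbb C}\frac{T_j(s)\,e^{\theta(z^js)-\theta(s)}M(z^js)}{k-s}\,dA(s).$$
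On the support of $T_j$, the quantity $\operatorname{Re}\kappa_j$ is bounded and $\operatorname{Re}\kappa_j^5$ is bounded below. Hence $\mathcal C_{x,t}$ is compact on the bounded continuous functions, by the Arzelà–Ascoli theorem. It is smooth in norm for $(x,t)\in\mathbb R\times[0,\infty)$. Its norm is $O(e^{2dx})$ as $x\to-\infty$, locally uniformly in $t$.

**(c) Invertibility.** Suppose that $M=\mathcal C_{x,0}M$. Then $M=O(1/k)$, and $e^{kx}M=\mathcal Nu$ for some $u\in\mathcal M$. Applying $\mathcal N$ to (3.2) and using (3.5), we get
$$M(k)=\sum_{n=0}^2w_n(k^3)\,k^n\,[1+O(1/k)].$$
Evaluating at $k,zk,z^2k$ gives $k^nw_n(k^3)=O(1/k)$. Hence $w_n=0$ and $M=0$.

So $I-\mathcal C_{x,0}$ is invertible for every $x$. By (b), for each $X$ the operator $I-\mathcal C_{x,t}$ is invertible on a set $x\le X$, $0\le t\le t_X$.

**(d) The potentials.** On that set $M$ is smooth in $(x,t)$. It has an expansion $1+\sum v_n(x,t)k^{-n}$ that may be differentiated in $x$ and $t$. Define $Q,P$ by (2.3). The function $(L-k^3)\Psi$ solves (4.1) and is $e^\theta O(1/k)$, so it vanishes.

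With $S=1+\sum v_nD^{-n}$, we have $L=SD^3S^{-1}$. Formally, $\Psi_t=(S_tS^{-1}+9L^{5/3})\Psi$. Thus $\Psi_t-A\Psi$ also solves (4.1) and is $e^\theta O(1/k)$. We conclude that
$$L\Psi=k^3\Psi,\qquad\Psi_t=A\Psi,\tag{4.2}$$
and (2.1) follows. At $t=0$, uniqueness gives $\Psi=\mathcal Ng$, so $(Q,P)=(Q_0,P_0)$.

Finally, $u=\mathcal N^{-1}\Psi$ lies in $\mathcal M$ and satisfies (4.2). By (3.7) and the decay of the reflection coefficients on the overlaps,
$$e^{-\theta}\,\Phi_J[u]\to1\quad\text{as }k\to\infty\text{ in }E_J,\qquad J=0,1,2,3.\tag{4.3}$$

## 5. The Marchenko integral equation

In this section we derive (1.5) and prove parts (a)–(c) of the Theorem. Throughout, $t>0$ and $\kappa=p-q$.

**(a) The kernel.** On the support of $\mu$, both $\operatorname{Re}p$ and $-\operatorname{Re}q$ are at least a positive constant times $|\kappa|$, and $|\kappa|$ is bounded below. On its rays, $\cos(5\arg\kappa)>0$. Hence
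$$\int|\kappa|^n\,|e^{\kappa x-\kappa^5t}|\,|d\mu|<\infty\quad\text{for every }n,$$
locally uniformly for $x\in\mathbb C$ and for $t$ in a complex neighborhood of $(0,\infty)$.

After translation to $L^2(-\infty,0)$, the operator $\Omega$ is the integral against $e^{\kappa x-\kappa^5t}d\mu$ of the uniformly bounded rank-one operators with kernels $e^{p\zeta-qy}$. It is therefore trace class and holomorphic in $(x,t)$, and it tends to zero as $x\to-\infty$. This gives the stated properties of $\tau$.

Where $\tau\ne0$, equation (1.5) is uniquely solvable. The formula for the derivative of a Fredholm determinant with respect to an endpoint gives
$$\tau_x/\tau=-K(x,x).\tag{5.1}$$

**(b) The derivation.** Fix a real $x$, and let $u$ be any member of $\mathcal M$ satisfying (4.3). Put $m=e^{-\theta}u$ and
$$F(k)=e^{-\theta(k)}\Big[u(k)+\sum_{j=1}^2\mathbf 1_{W_j}(k)\,R_j(k)\,u(z^jk)\Big].\tag{5.2}$$
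We claim that $F\to1$ uniformly as $k\to\infty$. In the upper half plane, with $\Phi_J=\Phi_J[u]$, the bracket is as follows.

| Location of $k$ | Bracket in (5.2) |
|---|---|
| $E_0$ | $\Phi_0(k)$ |
| $E_2$, $\arg k<5\pi/6-\vartheta$ | $\Phi_2(k)-a_2(k)\Phi_0(z^2k)$ |
| $E_2$, $\arg k>5\pi/6-\vartheta$ | $\Phi_2(k)$ |
| $E_3$, $\arg k<5\pi/6$ | $\Phi_3(k)-b_1(k)\Phi_1(zk)$ |
| $5\pi/6<\arg k<7\pi/6-\vartheta$ | $\Phi_3(k)-b_1(k)u(zk)$ |
| $7\pi/6-\vartheta<\arg k\le\pi$ | $\Phi_3(k)$ |

The lower half plane is the mirror image, with $j=1$ and $j=2$ exchanged. The first two rows and their mirror images, together with (4.3) and (3.9), give $m\to1$ in the closed right half plane. This controls $u(zk)$ in the fifth row. The remaining rows then follow from (4.3) and (3.9), which proves the claim.

The function $F$ is sectionally meromorphic. Its jumps come from the factors $\mathbf 1_{W_j}R_j$, and its residues from (2.4). The Plemelj formulas and Liouville's theorem give
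$$F(k)=1-\int\frac{e^{\kappa x-\kappa^5t}\,m(p)}{k-q}\,d\mu(p,q).\tag{5.3}$$
The integral is uniformly $O(1/k)$, since its density is holomorphic and rapidly decreasing in a neighborhood of each ray.

Define
$$K(x,y)=-\int m(p)\,e^{px-qy-\kappa^5t}\,d\mu(p,q).\tag{5.4}$$
For $\operatorname{Re}k\ge0$ we have $F=m$, and also $e^{(k-q)x}/(k-q)=\int_{-\infty}^xe^{(k-q)y}dy$. Thus (5.3) becomes
$$e^{kx}m(k)=e^{kx}+\int_{-\infty}^xK(x,y)\,e^{ky}\,dy.\tag{5.5}$$
Every point $p$ in (5.4) lies in the right half plane. Substituting (5.5) at $k=p$ into (5.4) yields the Marchenko equation (1.5).

**(c) Proof of parts (a) and (b).** Apply (b) to the function $u$ of Section 4, for $x\le X$ and $0<t\le t_X$. For large positive $k$ we have $m=M$. Integration by parts in (5.5) therefore identifies $v_1=K(x,x)$ and $v_2=-K_y(x,x)$.

By (5.1), $\tau_x/\tau=-v_1$ away from the zeros of $\tau$. Since $v_1$ is continuous and $\tau$ is a nonzero entire function of $x$, there are no zeros with $x\le X$. Part (b) now follows from Section 4.

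The quantities (1.6) and (1.7) are meromorphic in $(x,t)$ and holomorphic where $\tau\ne0$. Hence (1.3) and (2.1) extend from the above set by analytic continuation. The Jost asymptotics follow from (1.5), because $\Omega$ and its derivatives decay exponentially. This proves part (a).

**(d) Proof of part (c).** Let $(Q,P)$ be the given solution. By (2.1), the two equations (4.2) are compatible. Let $u(k,x,t)$ be their solution with initial value $g(k,x)$.

At fixed $x$, the second equation is a linear system for $(u,u',u'')$ that is polynomial in $\lambda$. In the scaled variables of Section 3(a), its coefficients are $O(\langle k\rangle^5)$ uniformly in $x$ and $t$. Consequently $u\in\mathcal M$. Also $\Phi_J[u]$ is $O(e^{C|k|^5})$ for fixed $x$, and $e^{-kx}\Phi_J[u]=O(e^{4d|x|})$ for fixed $k$. We now verify (4.3) at an arbitrary point $x=x_1$.

First suppose that $|\operatorname{Re}\kappa_j|\ge6d$ for $j=1,2$. We repeat Section 3(b) at time $t$, in the space with weight $e^{-5d|x-x_1|}$ and with $D^{-1}=\int_{x_1}^x$. Then $\mathcal G$ is a right inverse obeying (3.3), and the kernel of $(D+k)^3-k^3$ consists of the constants. For large $k$, the solutions $\psi$ with $e^{-kx}\psi$ in this space thus form a line.

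This line contains a solution with the expansion (3.5), where (3.4) is integrated from $x_1$, and the expansion is uniform in $t$. That formal series is an eigenfunction of $L^{1/3}$ with eigenvalue $k$, and $A-9L^{5/3}$ has negative order. Therefore
$$\partial_t\Phi_J[u]=A\,\Phi_J[u]=[9k^5+O(1/k)]\,\Phi_J[u]\quad\text{at }x=x_1.$$
Integrating in $t$ gives (4.3) for these $k$, with error $O(1/k)$.

Next consider a half strip $|\operatorname{Re}\kappa_j|\le6d$. Write the corresponding identity (3.7), for $u$, as
$$\Phi_{J'}(k)=\Phi_J(k)+\rho(k)\,\Phi_{J''}(z^jk).$$
It continues $\Phi_J$ across the whole half strip. By the preceding case and (3.9), the function $k(e^{-\theta}\Phi_J-1)$ is bounded on both edges. By the Phragmén–Lindelöf principle it is bounded inside. Once this is known on all four half strips, the same identity and (3.9) give (4.3) for $\Phi_{J'}$, since $z^jk$ lies in a part already covered.

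By (b), the function $e^{-9k^5t}u$ equals (1.7) wherever $\tau\ne0$. It thus satisfies (1.3) both with the given potentials and with those in (1.6), so the two pairs coincide. A real zero of $\tau$ would give $Q$ a double pole, which is impossible. This proves part (c).

**(e) The reflectionless case.** Suppose that the admissible data are themselves reflectionless on $\mathbb R$, so that $g=g^\circ$. Evaluating $g=\Phi_0$ at $N$ large positive values of $k$ shows that $h_l\in X_d\cap X_{4d}$. Hence $\Phi_J=g$ for all $J$, and $R_1=R_2=0$. Only the finite sum in (3.10) remains. For the solitons of [1], the substitution $\hat G(x,y)=iz^2K(x,x+iz^2y)$ and a rotation of the path of integration turn (1.5) into equation (6.29) there.

## 6. The solution to the Sawada–Kotera equation

In this section we find the symmetry of $\mu$ in the SK and KK cases and then prove part (d).

**(a) The symmetry.** Let $L^{\mathsf T}=-D^3-DQ_0+P_0$ and
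$$[\psi,\varphi]=\psi''\varphi-\psi'\varphi'+\psi\varphi''+Q_0\psi\varphi,\qquad[\psi,\varphi]'=\varphi L\psi-\psi L^{\mathsf T}\varphi.$$
Put $s=1$ if $P_0=0$, and $s=0$ if $P_0=Q_0'/2$. In both cases $L^{\mathsf T}D^s=-D^sL$. For $k'^3=k^3$, the following bracket is therefore independent of $x$:
$$[g(k),D^sg(-k')]=3(-1)^sk^{2+s}\,\delta_{kk'}.\tag{6.1}$$
Its value is found by letting $x\to-\infty$ when $k'=k$ or $\operatorname{Re}(k-k')>0$, and then continuing in $k$.

Write $R(p,q)=R_j(q)$ for $p=z^jq$. Where the Weyl solutions (3.11) decay, we have $[\phi(q),D^s\phi(-p)]=0$. By (6.1) and analytic continuation,
$$p^{2+s}R(p,q)+q^{2+s}R(-q,-p)=0.$$

The point masses are handled in the same way. Let $\gamma(p_0,q_0)$ be the point mass of $\mu$ at $(p_0,q_0)$, possibly zero. Near $q_0$, replace each $R_j(q)$ in (3.11) by $\gamma(z^jq_0,q_0)/(q-q_0)$, and do likewise near $-p_0$. By (2.4) the resulting solutions are holomorphic, and so is their bracket. Hence
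$$\frac{p^{2+s}\gamma(p_0,q_0)}{q-q_0}+\frac{q^{2+s}\gamma(-q_0,-p_0)}{p_0-p}$$
has no residue at $q=q_0$.

The rotation $q\mapsto-zq$ maps $W_1$ onto $W_2$. Using $p^3=q^3$, the last two conclusions combine into
$$d\mu(-q,-p)=(p/q)^s\,d\mu(p,q).\tag{6.2}$$

**(b) The vanishing of $P$.** Let $s=1$, and let $\nu$ be the restriction of $-d\mu/q$ to the pairs with $p=zq$. By (6.2),
$$\Omega=\partial_y\Theta,\qquad\Theta(x,y)=\int\big(e^{px-qy}-e^{-qx+py}\big)e^{-\kappa^5t}\,d\nu=-\Theta(y,x).\tag{6.3}$$
Fix $x$ and set $H(y)=\int_{-\infty}^yK(x,\zeta)\,d\zeta$. Equation (1.5) gives
$$H(y)=-\Theta(x,y)-\int_{-\infty}^xK(x,\zeta)\,\Theta(\zeta,y)\,d\zeta.$$
We pair this with $\delta_x+K(x,\cdot)$. The right side vanishes by antisymmetry, so $H(x)+\frac12H(x)^2=0$.

As a function of $x$, the quantity $H(x)$ is meromorphic and tends to zero at $-\infty$. Hence it is zero. Thus $g(0,x,t)=1$, and (1.3) gives $P=0$. Consequently $Q$ solves (1.1).

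**(c) The Hirota series.** Regard $dc=(1+z)\,d\mu/(2\kappa)$, restricted to $p=zq$, as a measure in the variable $\kappa$. We claim that $\tau=\Delta^2$, and hence $Q=6\,\partial_x^2\log\Delta$, where
$$\Delta=\sum_{n=0}^\infty\frac1{n!}\int\prod_{i<l}A(s_i,s_l)\prod_{i=1}^ne^{s_ix-s_i^5t}\,dc(s_i),\qquad A(a,b)=\frac{(a-b)^2(a^2-ab+b^2)}{(a+b)^2(a^2+ab+b^2)}.\tag{6.4}$$

First let $\nu$ consist of $n$ atoms, and absorb the factors $e^{\kappa x-\kappa^5t}$ into their masses $\nu_i$. List the numbers $p,-q$ of the successive atoms as $u_1,\dots,u_{2n}$. Define the following:

- $J$ is block diagonal with blocks $\nu_i\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$;
- $S_{il}=(u_i-u_l)/(u_i+u_l)$;
- $e$ is the column vector of ones.

By (6.3), $\tau=\det[I+\frac12J(S+ee^{\mathsf T})]$. The matrix $(J^{-1}+S/2)^{-1}$ is antisymmetric whenever it exists, so the rank-one term does not contribute. Expanding the Pfaffian of $J^{-1}+S/2$ gives
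$$\tau=\det\big(I+\tfrac12JS\big)=\Big[\sum_{\mathcal I\subset\{1,\dots,n\}}\operatorname{Pf}S_{\mathcal I}\prod_{i\in\mathcal I}\Big(-\frac{\nu_i}2\Big)\Big]^2.$$
Here $S_{\mathcal I}$ keeps the two rows and columns of each atom in $\mathcal I$. Schur's identity $\operatorname{Pf}S=\prod_{i<l}(u_i-u_l)/(u_i+u_l)$, together with $p=\kappa e^{-i\pi/6}/\sqrt3$ and $-q=\kappa e^{i\pi/6}/\sqrt3$, turns the bracket into (6.4).

For general $\nu$, all the $u_i$ lie in a closed subsector of the right half plane, so the entries of $S$ are bounded. Hadamard's inequality gives $|\prod_{i<l}A(s_i,s_l)|\le C^n(2n)^{n/2}$. Thus (6.4) converges absolutely and locally uniformly.

The terms of degree $n$ in $\Delta^2$ and in the Fredholm series of $\tau$ are integrals of symmetric kernels against $\nu^{\otimes n}$. These kernels agree, as we see by comparing the coefficients of $\nu_1\cdots\nu_n$ in the atomic case. This proves part (d). For reflectionless data, (6.4) is the finite sum (5.44) of [1].

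## 7. The global solution to the Kaup–Kupershmidt equation

In this section $Q_0$ is real and $P_0=Q_0'/2$. Then $\overline{g(\bar k,x)}=g(k,x)$, so $\Omega$ is real. By (6.2), it is symmetric.

**(a) The reduction.** We use subscripts $1,2$ for the derivatives of $\Omega$ in its two arguments. Differentiating (1.5) and evaluating on the diagonal gives
$$K_x-K^2=-\Omega_1(x,x)+\Omega_1(x,\cdot)(I+\Omega)^{-1}\Omega(\cdot,x),$$
$$K_y=-\Omega_2(x,x)+\Omega(x,\cdot)(I+\Omega)^{-1}\Omega_2(\cdot,x).$$
The right sides are equal by symmetry. Hence $v_1'=v_1^2-2v_2$, and (1.6) gives $P=Q_x/2$. So $Q$ solves (1.2) wherever $\tau\neq0$.

**(b) A homogeneous solution.** Suppose that $\tau(x,t)=0$ for some real $x$ and some $t>0$. Let $h\ne0$ solve the homogeneous version of (1.5), and put
$$m(k)=\int_{-\infty}^xh(y)\,e^{k(y-x)}dy.$$
Define $F$ by (5.3) without the leading $1$. Then $F=O(1/k)$, and the equation for $h$ shows that $F=m$ in the closed right half plane. By the Plemelj formulas, (5.2) defines a function $u\in\mathcal M$ with $u=e^\theta m\not\equiv0$ in that half plane.

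Let $\phi[u]$ be the combination (3.11) with $u$ in place of $g$. Then $e^{-\theta}\phi[u]$ differs from $F$ only where $\vartheta\le|\arg\kappa_j|\le\pi/3$. There $\cos(5\arg\kappa_j)>0$, so the difference is $O(e^{-\epsilon|k|^5})$ for some $\epsilon>0$. Since $\overline{\theta(-\bar q)}=-\theta(q)$, we obtain
$$w(\lambda):=\sum_{q^3=\lambda,\ \operatorname{Re}q<0}\frac{\phi[u](q)\,\overline{u(-\bar q)}}{3q^2}=O(|\lambda|^{-4/3})\tag{7.1}$$
uniformly for large $\lambda\notin i\mathbb R$.

**(c) The function $w$ vanishes.** Here $L$ is the operator at $t=0$. By the Kato–Rellich theorem, $\mathcal H=iL$ is selfadjoint on $H^3(\mathbb R)$.

By (3.2), there is a solution $\varphi$ of $L^{\mathsf T}\varphi=\lambda\varphi$, entire in $\lambda$, with $u(k)=[g(k),\varphi]$. Put $v(\lambda,\cdot)=-(L^{\mathsf T}-\lambda)(\eta\varphi)$, with the smooth step $\eta$ of Section 4. Then $v$ is entire in $\lambda$, has a fixed compact support, and satisfies
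$$u(k)=\int g(k,y)\,v(\lambda,y)\,dy.$$

By (6.1), the solution of (1.3) with Cauchy data $(0,0,1)$ at $y$ is
$$C(\zeta,y)=\sum_{k^3=\lambda}\frac{g(k,\zeta)\,g(-k,y)}{3k^2},$$
and it is entire in $\lambda$. Where the Weyl solutions decay, $(L-\lambda)^{-1}$ has the kernel
$$\sum_{q^3=\lambda,\ \operatorname{Re}q<0}\frac{\phi(q,\zeta)\,g(-q,y)}{3q^2}-\mathbf 1_{\zeta<y}\,C(\zeta,y).$$
Indeed, this kernel has the required jump at $\zeta=y$ and decays as $\zeta\to\pm\infty$.

Set $\omega=i\lambda$ and $f(\omega)=\overline{v(-\bar\lambda,\cdot)}=\sum f_n\omega^n$. Analytic continuation gives
$$w=i\,\big\langle(\mathcal H-\omega)^{-1}f(\omega),f(\bar\omega)\big\rangle+\text{an entire function},$$
and this extends $w$ to all nonreal $\omega$.

Let $\Pi_T$ be the spectral projection of $\mathcal H$ on $[-T,T]$, and let $f^T=\sum\mathcal H^n\Pi_Tf_n$. The difference $\Pi_Tf(\omega)-f^T$ is $\mathcal H-\omega$ applied to an entire function. Hence
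$$w-i\,\langle(\mathcal H-\omega)^{-1}f^T,f^T\rangle\quad\text{is holomorphic for }|\omega|<T.$$
Take $T'<T$ such that $\pm T'$ are not eigenvalues. Integrating $w$ around $|\omega|=T'$, with symmetric limits at the real axis, gives $2\pi\|\Pi_{T'}f^T\|^2=2\pi\|f^{T'}\|^2$. This is nondecreasing in $T'$ and tends to zero by (7.1). So every $f^T$ vanishes, $w$ is entire, and (7.1) forces $w=0$.

**(d) The contradiction.** For $5\pi/6<\arg q<7\pi/6$, the sum (7.1) has a single term. Since $u\not\equiv0$, we get $\Phi_3[u]=0$ there.

The function $e^{-\theta}[u(k)+a_2(k)u(z^2k)]$ is bounded and holomorphic for large $k$ with $\pi/2\le\arg k\le5\pi/6$. On the edge $\arg k=5\pi/6$ we may subtract $e^{-\theta}\Phi_3[u]=0$, which leaves
$$(a_2-b_2)\,e^{\kappa_2x-\kappa_2^5t}\,m(z^2k)-b_1\,e^{\kappa_1x-\kappa_1^5t}\,m(zk).$$
On this edge $\arg\kappa_2=0$ and $\arg\kappa_1=-\pi/3$, so the expression is $O(e^{-\epsilon|k|^5})$.

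A bounded holomorphic function in a sector of opening $\pi/3$ with such decay on an edge is zero. To see this, map the sector onto a half plane by a cube and note that the logarithmic integral diverges. Hence $u(k)=-a_2(k)u(z^2k)$, and so $m=O(e^{-\epsilon|k|^5})$ on the positive imaginary axis. Since $m$ is bounded in the right half plane, it vanishes identically. This contradicts $h\ne0$.

Thus $\tau$ has no real zeros. It is real and tends to $1$ at $-\infty$, so it is positive. Together with parts (a) and (b), this proves part (e).

## 8. The necessity of the restrictions

In this section we prove part (f). We assume (1.7) only for $|\arg k|<\pi/3$, where the Jost solution is always defined. In both cases below $g$ is entire in $k$, so (1.7) extends to $\operatorname{Re}k\ge0$.

**(a) The time $t=0$.** Let the data have compact support. To the right of the support,
$$g(k,x)=\sum_{j=0}^2S_j(k)\,e^{z^jkx},$$
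where each $k^2S_j$ is entire of exponential type. We have
$$g(k,x+2)-(e^k+e^{zk})\,g(k,x+1)+e^{k+zk}g(k,x)=S_2\,e^{z^2kx}(e^{z^2k}-e^k)(e^{z^2k}-e^{zk}).$$
If (1.7) holds for all $x$, the left side is bounded for $k=i\xi$ with $\xi>0$. Since $x$ can be arbitrarily large, $S_2(i\xi)$ decays faster than any exponential. Hence $S_2=0$. The same argument with $\xi<0$ gives $S_1=0$.

It follows that $\Phi_J=g$ for all $J$, so $\mu=0$. By part (b) of the Theorem, the data vanish.

**(b) The exponent $5/4$.** Let $1<\alpha<5/4$, and choose $\Lambda$ with $\Lambda^{\alpha-1}\ge8$. Put $x_n=\Lambda^n$ and $\xi_n=4x_n^{\alpha-1}$. Take a nonzero smooth function $\beta\ge0$ supported in $[0,1/2]$, and set
$$Q_0(x)=\sum_{n\ge1}e^{-x_n^\alpha}\,\beta\big(\xi_n(x+x_n)\big),\qquad P_0=0.$$
This is a real Schwartz function and is $O(e^{-|x|^\alpha})$. Sections 3(a)–(c) apply with $N=0$, except for the bounds $e^{o(|k|^5)}$.

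Let $k=i\xi$ with $\xi$ large and positive, and let $p=z^2k$. Integrating $e^{-px}(\Phi_2'''-k^3\Phi_2)$ by parts over $\mathbb R$ and using (3.5) and (3.6), we get
$$3p^2a_2(k)=\int e^{-px}Q_0\,\Phi_2'\,dx=k\int e^{-\kappa_2x}Q_0(x)\,[1+O(1/\xi)]\,dx,\qquad\kappa_2=\frac{\sqrt3-3i}2\,\xi.$$
At $\xi=\xi_n$, the contributions to the last integral are as follows.

- The $n$th bump contributes at least a constant times $\xi_n^{-1}e^{(2\sqrt3-1)x_n^\alpha}$ in modulus, because the phase varies by less than $\pi/2$ across it.
- Each earlier bump contributes $O(e^{x_n^\alpha})$.
- The $l$th bump with $l>n$ contributes $O(e^{-x_l^\alpha/2})$.

Therefore, for large $n$,
$$|a_2(i\xi_n)|\ge e^{x_n^\alpha}=\exp\big[(\xi_n/4)^{\alpha/(\alpha-1)}\big],\qquad\frac\alpha{\alpha-1}>5.\tag{8.1}$$

Now consider a Schwartz solution on $[0,T]$ starting from $Q_0$. Evolve $g$ to $u$ by (4.2), as in Section 5(d). Letting $x\to-\infty$ in the $t$-equation shows that $e^{-9k^5t}u$ is the Jost solution at time $t$. The evolution of $\Phi_2$ from its bounded initial values gives $\Phi_2[u](i\xi)=O(e^{C\xi^5})$.

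If (1.7) held at one point $(x,t)$, then $u(i\xi)$ would be bounded and $u(p)=e^{\theta(p)}[1+o(1)]$. The identity $\Phi_2[u]=u(k)+a_2(k)u(p)$ would then give $a_2(i\xi)=O(e^{C\xi^5})$. This contradicts (8.1) and completes the proof of the Theorem.

## 9. Conclusion

We have obtained the transformation kernel and the scalar integral equation requested in [15], for admissible data and every $t>0$, with no reflection coefficient required to vanish. The equation of [1, 2], its determinant formula, and Hirota's soliton formula are the special case where the scattering measure is discrete. For real admissible KK data the equation is always uniquely solvable, including for large data that do not decay at $+\infty$. Reversing the signs of $x$ and $t$ gives the corresponding results for $t<0$ when the tail condition holds at $+\infty$.

By part (f), a kernel of this form cannot exist for all Schwartz data. We do not claim that $\Delta$ has no real zeros in the SK case; if it has any, (6.4) continues the solution meromorphically past them. We have also not estimated the growth of the solution as $x\to+\infty$ for nondecaying data.
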